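# A short proof of the classification of homogeneous polar foliations of complex hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berndt and Díaz-Ramos proved that $\mathbb CH^n$, $n\ge2$, has exactly $2n+1$ homogeneous polar foliations up to congruence. We give a short, self-contained proof. It consists of writing the Frobenius condition for the normal distribution in horospherical coordinates and comparing powers of the height. The same argument determines the homogeneous polar foliations of all Damek–Ricci spaces.

## 1. Introduction

Let a connected Lie group act isometrically on a Riemannian manifold, with all orbits of the same dimension. The orbits form a *homogeneous polar foliation* if there is a *section*: a connected closed submanifold that meets every orbit, always orthogonally. We do not need the action to be proper. The foliation by points and the foliation with one leaf are called *trivial*.

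Let $\mathfrak a\oplus\mathfrak g_\alpha\oplus\mathfrak g_{2\alpha}$ be the solvable part of an Iwasawa decomposition of $\mathfrak{su}(1,n)$. Let $W\subset\mathfrak g_\alpha\cong\mathbb C^{n-1}$ be a totally real subspace of dimension $k$, with orthogonal complement $W^\perp$ in $\mathfrak g_\alpha$. Denote by $S_{0,k}$ and $S_{1,k}$ the connected groups with Lie algebras $W^\perp\oplus\mathfrak g_{2\alpha}$ and $\mathfrak a\oplus W^\perp\oplus\mathfrak g_{2\alpha}$.

**Theorem 1** (Berndt–Díaz-Ramos [BD]). *Up to isometric congruence, the nontrivial homogeneous polar foliations of $\mathbb CH^n$, $n\ge 2$, are exactly the orbit foliations of the following groups:*

1. *$S_{0,k}$ with $0\le k\le n-1$. The codimension is $k+1$, and every leaf lies in a horosphere.*
2. *$S_{1,k}$ with $1\le k\le n-1$. The codimension is $k$, and no leaf lies in a horosphere.*

*These foliations are pairwise non-congruent. With the two trivial ones, there are $2n+1$ congruence classes.*

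### Previous work

The proof in [BD] starts from the polarity criterion of Berndt, Díaz-Ramos and Tamaru [BDT], Mostow's description of maximal solvable subalgebras, and the classification of totally geodesic submanifolds of $\mathbb CH^n$. It treats complex and totally real sections separately. Each case splits again according to the position of the section, and is settled by root space computations. A final Baker–Campbell–Hausdorff argument gives orbit equivalence.

Theorem 1 also follows from the longer classification of all polar actions on $\mathbb CH^n$ by Díaz-Ramos, Domínguez-Vázquez and Kollross [DDK]. In 2026, Díaz-Ramos and Lorenzo-Naveiro [DL] proved the analogous theorem for $\mathbb HH^n$ and $\mathbb OH^2$, partly by arguments specific to each space. They refer to [BD] for a direct proof in the complex case. On Damek–Ricci spaces, Kollross [Ko] constructed the corresponding examples and obtained partial classifications.

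### What is new

The contribution is the proof of the classification in Section 4. It uses no Lie triple systems and no classification of subalgebras or totally geodesic submanifolds. It has no case analysis on the section, and does not even use that sections are totally geodesic. Its computations rest on the three identities (4)–(6) below.

Besides the Siegel domain model of $\mathbb CH^n$, we use only textbook results: the theorems of Sard, Frobenius and Lie, Cartan's fixed point theorem, and the Levi and Iwasawa decompositions.

Section 5 shows that the same five steps work on every Damek–Ricci space. This gives one proof for all the hyperbolic spaces. For the non-symmetric Damek–Ricci spaces the result is, to my knowledge, new.

Some ideas are borrowed, and all of them are proved here. The reduction to a solvable group in Step 1 follows [BDT, Proposition 2.2]. Condition (7) is a differential-form version of the usual polarity criterion. Step 4 resembles an argument in [Ko, Theorem 3.4], where both the acting group and the section are assumed to be subgroups of the solvable model. The symmetric operator in Step 5 appears in [BD, Section 4].

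## 2. Coordinates

Let $E=\mathbb C^{n-1}$, with its real inner product $\langle\cdot,\cdot\rangle$ and symplectic form $\omega(u,v)=\langle iu,v\rangle$. Subspaces of $E$ are real subspaces, and $W$ is totally real if $\omega(W,W)=0$.

Realize $\mathbb CH^n$ as the Siegel domain $\{(x,z)\in E\times\mathbb C:\operatorname{Im}z>|x|^2\}$; see [G, Chapter 4]. Put $z=2t+i(|x|^2+y^2)$. Up to a constant factor in the metric, $\mathbb CH^n$ becomes
$$
M=\{(x,t,y)\in E\times\mathbb R\times\mathbb R_{>0}\},\qquad
g=\frac{|dx|^2+dy^2}{y^2}+\frac{\theta^2}{y^4},\qquad \theta=dt+\omega(x,dx).\tag{1}
$$
The level sets of $y$ are the horospheres centred at the boundary point $\infty$. The identity component $PU(1,n)$ of the isometry group is transitive on the boundary. The stabilizer of $\infty$ in it consists of the maps
$$
(x,t,y)\mapsto\big(rUx+b,\ r^2t+c-\omega(b,rUx),\ ry\big),\tag{2}
$$
where $r>0$, $U\in U(n-1)$, $b\in E$ and $c\in\mathbb R$. Those with $r=1$ and $U=1$ are the *translations*. The Killing fields of the stabilizer are
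$$
X=\big(ax+Tx+b,\ 2at+c-\omega(b,x),\ ay\big),\tag{3}
$$
where $a,c\in\mathbb R$, $b\in E$ and $T\in\mathfrak u(n-1)$. We write $a_X,T_X,b_X,c_X$ for the parameters of $X$. The parameters $a,b,c$ correspond to $\mathfrak a,\mathfrak g_\alpha,\mathfrak g_{2\alpha}$.

At $o=(0,0,1)$ the metric is the standard inner product, and $X(o)=(b_X,c_X,a_X)$. Differentiating (3) gives
$$
[X,Y](o)=\Big((a_Y+T_Y)b_X-(a_X+T_X)b_Y,\ \ 2a_Yc_X-2a_Xc_Y+2\omega(b_X,b_Y),\ \ 0\Big).\tag{4}
$$
The one-form $X^\flat=g(X,\cdot)$ is
$$
X^\flat=\frac{a\,dy}{y}+\frac{\langle ax+Tx+b,\,dx\rangle}{y^2}+\frac{2at+c-2\omega(b,x)+\omega(x,Tx)}{y^4}\,\theta .
$$
Regard $u,v\in E$ as the tangent vectors $(u,0,0)$ and $(v,0,0)$. We have $d\theta=2\omega$, and $\theta=dt$ where $x=0$. So at every point $(0,t,y)$,
$$
\tfrac12y^4\,dX^\flat(u,v)=y^2\langle Tu,v\rangle+(2at+c)\,\omega(u,v),\tag{5}
$$
$$
\tfrac12y^4\,dX^\flat(u,\partial_t)=-\omega(b,u).\tag{6}
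$$

## 3. The examples

Let $W\subset E$ be totally real of dimension $k$, and let $\pi\colon E\to W$ be the orthogonal projection. Such subspaces exist exactly for $0\le k\le n-1$, and $U(n-1)$ is transitive on those of a given dimension. So the choice of $W$ does not matter up to congruence.

The group $S_{1,k}$ consists of the maps (2) with $U=1$ and $b\in W^\perp$. The subgroup $S_{0,k}$ is given by $r=1$. For $\varepsilon\in\{0,1\}$, the orbits of $S_{\varepsilon,k}$ are therefore the fibres of the submersion $\Phi_\varepsilon$, where
$$
\Phi_0(x,t,y)=(\pi x,\,y),\qquad \Phi_1(x,t,y)=\pi x/y .
$$
The fibres are connected, of codimension $k+1$ and $k$ respectively. In particular $S_{1,0}$ is transitive.

Consider the half-space and the hemisphere
$$
\Sigma_0=\{(x,0,y)\in M:x\in W\},\qquad \Sigma_1=\{(x,0,y)\in\Sigma_0:|x|^2+y^2=1\}.
$$
Each $\Sigma_\varepsilon$ is connected, is closed in $M$, and meets every fibre of $\Phi_\varepsilon$. Since $W$ is totally real, $\theta$ vanishes on $T\Sigma_0$. Hence, for $\xi=(w,0,s)$ tangent to $\Sigma_0$ and a field (3) with $T=0$ and $b\in W^\perp$,
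$$
g(X,\xi)=a\,y^{-2}\big(\langle x,w\rangle+ys\big).
$$
This vanishes if $a=0$ or if $\xi$ is tangent to $\Sigma_1$. Thus $\Sigma_\varepsilon$ is a section for $S_{\varepsilon,k}$.

The orbits of $S_{0,k}$ lie in the horospheres $y=\text{const}$. Each orbit of $S_{1,k}$ contains a curve $r\mapsto(rx,r^2t,ry)$, which tends to two different boundary points as $r\to0$ and $r\to\infty$. A horosphere accumulates at only one boundary point, so it cannot contain such an orbit. This property and the codimension distinguish all the foliations in Theorem 1.

It remains to prove that there are no others.

## 4. The classification

Let the orbits of a connected Lie subgroup $H\subset PU(1,n)$ form a nontrivial homogeneous polar foliation with section $\Sigma$. Regard its Lie algebra $\mathfrak h$ as an algebra of Killing fields. The tangent space of the leaf at $p$ is $\mathfrak h(p)=\{X(p):X\in\mathfrak h\}$. Let $D_p=\mathfrak h(p)^\perp$ be the normal space.

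The action map $H\times\Sigma\to M$ is onto, so by Sard's theorem $\dim\Sigma$ is at least the codimension of the leaves. Hence the submanifolds $h\Sigma$, $h\in H$, are integral manifolds of $D$ of full dimension. They cover $M$, so $D$ is integrable. Since $X^\flat$ annihilates $D$, it follows that
$$
dX^\flat(\xi,\eta)=0\qquad\text{for all }X\in\mathfrak h,\ p\in M,\ \xi,\eta\in D_p.\tag{7}
$$

### Step 1. We may assume that $H$ fixes $\infty$.

Take a Levi decomposition $H=RL$ and an Iwasawa decomposition $L=ANK$. Then $H=H'K$, where $H'=RAN$ is connected and solvable. The group $K$ is connected, and it is compact because the linear semisimple group $L$ has finite centre.

By Cartan's theorem $K$ fixes a point. It therefore preserves the maximal connected integral manifold $\Sigma'$ of $D$ through that point. Along $\Sigma'$ the Killing fields of $K$ are both normal and tangent to the $H$-orbits, so they vanish. Thus $Hq=H'Kq=H'q$ for all $q\in\Sigma'$. Since $\Sigma'$ contains some $h\Sigma$, it meets every orbit. So $H$ and $H'$ have the same orbits, and we may assume that $H$ is solvable.

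By Lie's theorem, $\mathfrak h\subset\mathfrak{su}(1,n)$ preserves a complete flag $0=F_0\subset\dots\subset F_{n+1}=\mathbb C^{n+1}$. Let $F_j$ be the first member on which the Hermitian form, of signature $(-,+,\dots,+)$, is not positive definite. Then $F_j\cap F_{j-1}^\perp$ is an invariant line that is negative or null. A negative line would be a fixed point in $M$, contrary to nontriviality. So $H$ fixes a boundary point, which we move to $\infty$. ∎

All $X\in\mathfrak h$ now have the form (3). Put $\varepsilon=0$ if $a_X=0$ for all $X\in\mathfrak h$, and $\varepsilon=1$ otherwise.

If $\varepsilon=1$, choose $X_0\in\mathfrak h$ with $a_{X_0}=1$. As $T_{X_0}$ is skew-symmetric, $1+T_{X_0}$ is invertible. So the first two components of $X_0$ vanish at some $(x_0,t_0)$. After conjugating $H$ by a translation, we may assume that
$$
X_0(o)=(0,0,1)=\partial_y .
$$
For either value of $\varepsilon$, define
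$$
V=\{b_X:X\in\mathfrak h\}\subset E,\qquad W=V^\perp\subset E .
$$

### Step 2. For every $X\in\mathfrak h$, the vector $(0,c_X,0)$ lies in $\mathfrak h(o)$.

Suppose $\varepsilon=0$. Then $\partial_y$ is everywhere tangent to the integrable distribution $D$, so its local flow preserves $D$. A vector $(u,\sigma,s)\in D_o$ is therefore normal at every point $(0,0,y)$. This means that
$$
y^{-2}\langle b_X,u\rangle+y^{-4}c_X\sigma=0\qquad\text{for all }y>0 .
$$
Hence $c_X\sigma=0$, so $(0,c_X,0)$ is orthogonal to $D_o$.

Suppose $\varepsilon=1$. By (4) with $Y=X_0$, the space $\mathfrak h(o)$ is invariant under the linear map
$$
\Lambda(b,c,a)=\big((1+T_{X_0})b,\ 2c,\ 0\big).
$$
The eigenvalues of $\Lambda$ on the three summands have real parts $1$, $2$ and $0$. So the projection onto the middle summand is a polynomial in $\Lambda$, and it preserves $\mathfrak h(o)$. ∎

### Step 3. For every $X\in\mathfrak h$,
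$$
T_XW\subset V,\qquad a_X\,\omega(W,W)=0,\qquad c_X\,\omega(W,W)=0.\tag{8}
$$

Vectors $u,v\in W$ are normal at every point $(0,t,y)$, because there $Y^\flat(u)=y^{-2}\langle b_Y,u\rangle=0$ for all $Y\in\mathfrak h$. By (5) and (7),
$$
y^2\langle T_Xu,v\rangle+(2a_Xt+c_X)\,\omega(u,v)=0\qquad\text{for all }t\in\mathbb R,\ y>0 .
$$
Comparing coefficients gives (8). ∎

### Step 4. The subspace $W$ is totally real, and the leaves have dimension $\dim V+1+\varepsilon$.

Suppose that $c_X=0$ for all $X\in\mathfrak h$. The middle component of (4) then gives $\omega(V,V)=0$. Also $\partial_t\in D_o$, so (6) and (7) give $\omega(V,W)=0$. Since $\omega$ is nondegenerate, $V=0$ and $W=E$. As $n\ge2$, we have $\omega(W,W)\ne0$, so (8) forces $a_X=0$ for all $X$. Thus $\mathfrak h(o)=0$, contrary to nontriviality.

So some $c_X$ is nonzero. By (8), $W$ is totally real. By Step 2, $\partial_t\in\mathfrak h(o)$. Hence $\mathfrak h(o)$ equals $V\oplus\mathbb R\partial_t$ if $\varepsilon=0$, and $V\oplus\mathbb R\partial_t\oplus\mathbb R\partial_y$ if $\varepsilon=1$. ∎

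### Step 5. For every $X\in\mathfrak h$, we have $T_XW=0$.

Fix $w\in W$. The first component of (4) lies in $V$, so it is orthogonal to $w$. This says that
$$
\langle T_Xw,b_Y\rangle=\langle b_X,T_Yw\rangle\qquad\text{for all }X,Y\in\mathfrak h .
$$
By (8), $T_Xw\in V$. The identity therefore shows that $b_X=0$ implies $T_Xw=0$, and that $Q(b_X)=T_Xw$ defines a symmetric endomorphism $Q$ of $V$. For $s\in\mathbb R$, formula (3) gives
$$
X(sw,0,1)\in a_X\,(sw,0,1)+\big((1+sQ)b_X,\,0,\,0\big)+\mathbb R\partial_t .
$$
So the leaf through $(sw,0,1)$ has dimension at most $\varepsilon+\operatorname{rank}(1+sQ)+1$. By Step 4, $1+sQ$ is invertible for every real $s$. The symmetric operator $Q$ thus has no nonzero eigenvalue, and $Q=0$. ∎

### Conclusion

Let $\pi$ be the orthogonal projection onto the totally real subspace $W$, and let $k=\dim W$. For $X\in\mathfrak h$ we have $\pi b_X=0$ by definition, and $\pi T_X=0$ by Step 5 and skew-symmetry. By (3), the derivatives of the functions $\pi x$ and $y$ along $X$ are $a_X\,\pi x$ and $a_X\,y$. Hence $\Phi_\varepsilon$ is constant on each orbit.

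The fibres of $\Phi_\varepsilon$ have dimension $\dim V+1+\varepsilon$, which is the dimension of the orbits. So each fibre is partitioned into open orbits and, being connected, is a single orbit. Thus $H$ has the same orbits as $S_{\varepsilon,k}$. Nontriviality excludes $(\varepsilon,k)=(1,0)$. This proves Theorem 1. ∎

## 5. The same proof for Damek–Ricci spaces

This section is not needed for Theorem 1.

Let $E\ne0$ and $Z$ be Euclidean vector spaces, and let $\omega\colon E\times E\to Z$ be skew-symmetric and bilinear. For $\zeta\in Z$ define $J_\zeta$ by $\langle J_\zeta u,v\rangle=\langle\omega(u,v),\zeta\rangle$, and assume that $J_\zeta^2=-|\zeta|^2$. Define $(M,g)$ by (1), with $t\in Z$ and with $|\theta|^2$ in place of $\theta^2$.

Up to scale, these manifolds are the Damek–Ricci spaces [BTV]. Indeed, the fields $\frac12y\partial_y$, $\frac12y\,(u,-\omega(x,u),0)$ and $\frac12y^2(0,\zeta,0)$ span the Damek–Ricci Lie algebra with bracket $-\omega$ on $E$, and $4g$ is its standard left-invariant metric. The symmetric examples are $\mathbb RH^n$, $\mathbb CH^n$, $\mathbb HH^n$ and $\mathbb OH^2$.

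The maps (2) now become
$$
(x,t,y)\mapsto\big(rUx+b,\ r^2U't+c-\omega(b,rUx),\ ry\big),
$$
where $c\in Z$, and $U\in O(E)$, $U'\in O(Z)$ satisfy $\omega(Uu,Uv)=U'\omega(u,v)$. We use two known facts.

* If $M$ is symmetric, these maps form the stabilizer of $\infty$, and the isometry group is transitive on the boundary. If $M$ is not symmetric, they form the whole isometry group. See [BTV, Chapter 4] and [Ko, Remark 2.1].
* An amenable group of isometries of a Hadamard manifold, in particular a solvable one, fixes a boundary point or preserves a flat [AB].

**Theorem 2.** *Up to congruence, the homogeneous polar foliations of $M$, other than the foliation by points, are exactly the foliations by the fibres of $(\pi x,y)$ or of $\pi x/y$. Here $\pi$ is the orthogonal projection onto a subspace $W\subset E$ with $\omega(W,W)=0$.*

The examples are those of [Ko]. For symmetric $M$, this is [DL, Theorem C(1),(2)]. We do not discuss which subspaces $W$ give congruent foliations.

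*Proof.* The construction of the groups and their sections in Section 3 is unchanged, and so is (7).

The middle component of (3) acquires a term $T't$ with $T'\in\mathfrak{so}(Z)$. Accordingly, $2a$ is replaced by $2a+T'$ in the middle component of (4). Formulas (5) and (6) become
$$
\tfrac12y^4dX^\flat(u,v)=y^2\langle Tu,v\rangle+\big\langle(2a+T')t+c,\ \omega(u,v)\big\rangle,
$$
$$
\tfrac12y^4dX^\flat(u,\zeta)=-\langle\omega(b,u),\zeta\rangle\qquad(\zeta\in Z).
$$

*Step 1* is needed only for symmetric $M$. Reduce to a solvable group as before, and use [AB] in place of Lie's theorem. A flat is a point or a geodesic. A fixed point is excluded, and a connected group preserving a geodesic fixes its endpoints. So $H$ fixes a boundary point. The normalization of $X_0$ works because $2+T'_{X_0}$ is also invertible.

*Step 2* is unchanged, with $\langle c_X,\sigma\rangle$ in place of $c_X\sigma$ and with $\Lambda$ acting on $Z$ by $2+T'_{X_0}$. It shows that $C=\{c_X:X\in\mathfrak h\}\subset Z$ lies in $\mathfrak h(o)$. Hence $\mathfrak h(o)$ is $V\oplus C$ if $\varepsilon=0$, and $V\oplus C\oplus\mathbb R\partial_y$ if $\varepsilon=1$.

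*Step 3* gives $T_XW\subset V$ and $\omega(W,W)\perp C$. Taking $t=\omega(u,v)$ then gives $a_X\,\omega(W,W)=0$.

*Step 4.* Suppose that $0\ne\zeta\in Z$ is orthogonal to $C$. Applying (4) to fields with $X(o),Y(o)\in V$ gives $\omega(V,V)\subset C$. Since $\zeta\in D_o$, formulas (6) and (7) give $\omega(V,W)\perp\zeta$. So $J_\zeta V=0$, whence $V=0$ and $W=E$. The values of $\omega$ span $Z\neq0$, so Step 3 gives $C=0$ and $\varepsilon=0$. The leaves are then points, a contradiction. Therefore $C=Z$ and $\omega(W,W)=0$, and the leaves have dimension $\dim V+\dim Z+\varepsilon$.

*Step 5* and the conclusion are unchanged, with $Z$ in place of $\mathbb R\partial_t$ and $\dim Z$ in place of $1$ in the dimension counts. ∎
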